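# Minimum Cost Matrix Partitions of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a symmetric matrix over $\{0,1,*\}$ indexed by a set $D$ of colours. An $M$-partition of a graph $G$ is a map $f:V(G)\to D$ that sends no edge to an entry $0$ and no non-edge to an entry $1$. Given costs $c_a(v)$, the minimum cost $M$-partition problem asks for an $M$-partition minimizing $\sum_v c_{f(v)}(v)$. It generalizes both the list $M$-partition problem and the minimum cost homomorphism problem for graphs. We prove that, for every $M$, it is polynomial-time solvable or NP-hard, and we give a decidable criterion. The proof rests on a new notion, an indicator system. Such a system either supplies a branching step of small amortized cost, or arranges the list of every vertex into linearly ordered blocks.

## 1 Introduction

**Motivation.** Input graphs are finite, undirected and simple. Matrix partitions were introduced by Feder, Hell, Klein and Motwani [5]. They include graph homomorphisms, split partitions, homogeneous sets and skew partitions, and their complexity classification is a long-standing problem [10]. Feder and Hell [4] showed that every list partition problem is NP-complete or solvable in time $n^{O(\log n)}$. A true dichotomy is known for matrices of order at most four [2, 3]. For arbitrary matrices, dichotomies are known for counting list partitions [7] and for sandwich problems [1].

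The minimum cost version was classified by Gutin, Hell, Rafiey and Yeo [8] for matrices with no entry 1, where it is a graph homomorphism problem. Their theorem was extended to digraphs [11] and to all constraint languages [13]. These extensions do not classify matrix partitions, in which *every* two vertices must carry a constraint. For example, a cheapest split partition is easy to find, although its two constraint relations express the maximum independent set problem when constraints may be omitted.

In this paper we classify the minimum cost version for all symmetric matrices. To our knowledge, no such classification was known. The decision problem without costs remains open.

**Minimum cost partitions.** Fix a symmetric matrix $M$ over $\{0,1,*\}$, indexed by a set $D$ of $m$ colours. An *$M$-partition* of $G$ is a map $f:V(G)\to D$ such that, for distinct $u,v$, we have $M(f(u),f(v))\ne0$ if $uv\in E(G)$ and $M(f(u),f(v))\ne1$ otherwise. In the problem MinPART($M$) we are given $G$ and nonnegative integer costs $c_a(v)$. We must find an $M$-partition of minimum cost $\sum_v c_{f(v)}(v)$, or report that there is none.

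We allow an instance to have lists $L(v)\subseteq D$, since these can be simulated by large costs. A *solution* is an $M$-partition with $f(v)\in L(v)$ for all $v$.

**Signings.** Let $R$ be a binary relation, $a\neq a'$ and $b\ne b'$. We say that $R$ *links* $(a,a')$ with $(b,b')$ if $(a,b),(a',b')\in R$ and at least one of $(a,b'),(a',b)$ is not in $R$.

Let $\Gamma$ be a set of binary relations on a finite set $A$. A *signing* of $\Gamma$ consists of the following.

- Signs $s(a,a')=-s(a',a)\in\{-1,0,1\}$ for distinct $a,a'\in A$, such that pairs linked by a relation of $\Gamma$ have equal signs.
- An operation $\mu:A^3\to A$ that always returns one of its arguments and preserves each relation of $\Gamma$ when applied coordinatewise. Whenever $s(a,a')=0$, it must satisfy
$$\mu(a,a',a')=\mu(a',a',a)=\mu(a,a',a)=a. \tag{1}$$

A Min-Max ordering [8], that is, a linear order in which linked pairs point the same way, gives a signing without zeros. Let MinHOM($\Gamma$) be the problem of minimizing a sum of unary costs subject to constraints from $\Gamma$. We use the following theorem of Takhanov (see also [12]).

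**Theorem 1.1** [13]. *MinHOM($\Gamma$) is polynomial-time solvable if $\Gamma$ has a signing, and NP-hard otherwise.*

In [13], the role of $s$ is played by a *tournament pair* of operations $\phi,\psi$ preserving $\Gamma$. Here $\phi(a,a')$ is $a$ if $s(a,a')\ge0$ and $a'$ otherwise, and $\psi$ is defined in the same way from $-s$. The two formulations agree. Indeed, apply $\phi,\psi$ to $(a,b)$ and $(a',b')$ in both orders. If the two signs are equal, no new tuple arises. If they differ, both $(a,b')$ and $(a',b)$ arise.

**Additional terminology and notation.** Put $n=|V(G)|$. The submatrix $M[X,Y]$ is *mixed* if it contains both 0 and 1. A *pair* is a 2-subset of $D$. Pairs $P,Q$, possibly equal, *clash* if $M[P,Q]$ is mixed.

For distinct vertices $u,v$, let $R_{uv}\subseteq L(u)\times L(v)$ consist of the colourings of $u,v$ permitted by $M$. A subset of $R_{uv}$ is *spanning* if it projects onto both lists. When $u,v$ are understood, we write $N(b)=\{a:(a,b)\in R_{uv}\}$. Let $\Pi$ be the set of pairs contained in some list. A pair of $\Pi$ is *safe* if it clashes with no pair of $\Pi$.

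An instance is *regular* if no column $M[L(u),b]$, with $b$ in some list, is mixed. By symmetry the same then holds for rows. Hence, if $\{a,c\},\{b,d\}\in\Pi$ clash in a regular instance, we can name $b,d$ so that
$$\{M(a,b),M(c,d)\}=\{0,1\},\qquad M(a,d)=M(c,b)=*. \tag{2}$$
A regular instance is *reduced* if $n\ge2$, all lists are nonempty and every $R_{uv}$ is spanning.

**Pure sets.** A set $I$ of pairs is *pure* if no two of its members, equal or not, clash. An *$I$-clique* is a set of at least two colours all of whose pairs lie in $I$. If $X,Y$ are $I$-cliques, then $M[X,Y]$ is not mixed, since any two entries lie in a $2\times2$ submatrix. Let $\Gamma_I$ consist of the relations
$$\{(a,b)\in X\times Y: M(a,b)=*\}$$
on $D$, for all $I$-cliques $X,Y$. Languages of this kind also appear in [4, 7].

**Indicator systems.** The algorithms of [4, 7] shrink the lists until no two of them give a mixed submatrix. Our algorithm can stop earlier, because it uses the remaining mixed submatrices to order the lists.

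**Definition 1.2.** Consider a reduced instance. An *indicator* at $v$ is a function $h:L(v)\to\{-1,0,1\}$ taking both values $-1$ and $1$.

(i) Let $L'$ be a list with $M[L(v),L']$ mixed. Put $h(a)=-1$, $1$ or $0$ according as the row $M[a,L']$ contains a 0, a 1 or neither. Then $h$ and $-h$ are *basic* indicators.

(ii) Let $h$ be an indicator at $u\ne v$. For $b\in L(v)$, put $h'(b)=-1$ if $h=-1$ on all of $N(b)$, put $h'(b)=1$ if $h=1$ on all of $N(b)$, and put $h'(b)=0$ otherwise. If $h'$ is an indicator, it is the *transport* of $h$ to $v$.

An *indicator system* assigns a set $H_v$ of indicators to each vertex $v$. Start with the basic indicators. Repeatedly choose $u\neq v$ and add to $H_v$ the transports of all members of $H_u$, until nothing new can be added. The systems met in this process are the *stages*, and the last one is the *closure*. Each stage is closed under negation. As $|H_v|\le3^m$, the closure is computable in polynomial time.

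In a given stage, distinct $a,c\in L(v)$ are *adjacent* unless $h(a)h(c)=-1$ for some $h\in H_v$. In the first stage, this just means that $\{a,c\}$ is safe. Thus adjacent colours form a safe pair in every stage. Two tuples of $R_{uv}$ are adjacent if in each coordinate they are equal or adjacent.

A reduced instance is *connected* if, for the closure, every $R_{uv}$ has a spanning connected component. The same then holds in every stage, and so every list is connected in every stage.

**Dichotomy and paper organization.** Our main result is as follows.

**Theorem 1.3.** *Let $M$ be a symmetric matrix over $\{0,1,*\}$. If $\Gamma_I$ has a signing for every pure set $I$, then MinPART($M$) is polynomial-time solvable. Otherwise it is NP-hard.*

*Thus, if P $\ne$ NP, the following are equivalent:*

*(i) MinPART($M$) is polynomial-time solvable;*

*(ii) MinHOM($\Gamma_I$) is polynomial-time solvable for every pure set $I$;*

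*(iii) $\Gamma_I$ has a signing for every pure set $I$.*

Condition (iii) can be checked by a finite search. The theorem is a consequence of Theorem 1.1 and Corollaries 3.4 and 4.2.

Section 2 develops indicator systems and solves connected instances. Section 3 reduces all instances to connected ones, and Section 4 proves hardness. Section 5 treats partitions with nonempty parts. Section 6 lists open questions.

## 2 Properties of Indicator Systems

Throughout this section and the next, we assume that every pure set $I$ has a signing $(s_I,\mu_I)$ of $\Gamma_I$. In this section we also fix a connected instance.

**Lemma 2.1.** *Let $I$ be pure.*

*(a) If $\{a,a'\},\{b,b'\}\in I$ and $M(a,b)$ is the only entry of $M[\{a,a'\},\{b,b'\}]$ other than $*$, then $s_I(a,a')=s_I(b',b)\neq0$.*

*(b) If $X\subseteq L(u)$ and $Y\subseteq L(v)$ are $I$-cliques, then $R_{uv}\cap(X\times Y)$ equals $X\times Y$ or belongs to $\Gamma_I$. In particular, pairs of $I$ linked by $R_{uv}$ have equal signs.*

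**Proof:** In (a), $(a,a')$ is linked with $(b',b)$. If their sign were 0, then $\mu_I$ would map $(a,b'),(a',b'),(a',b)$ to the forbidden tuple $(a,b)$. In (b), the entries of $M[X,Y]$ other than $*$ are all equal, so $R_{uv}$ permits all of them or none. ⋄

**Lemma 2.2.** *No pair of $\Pi$ clashes with itself.*

**Proof:** Suppose that a pair in a list $L$ does. By (2) and the symmetry of $M$, it contains a colour $a$ with $M(a,a)=0$. The basic indicator given by $M[L,L]$ vanishes at some $e\in L$, since $L$ is connected. Then $M(a,a)$ is the only entry of $M[\{a,e\},\{a,e\}]$ other than $*$. Hence $I=\{\{a,e\}\}$ is pure, and Lemma 2.1(a) gives $s_I(a,e)=s_I(e,a)\ne0$. This is impossible. ⋄

Let $\mathcal I$ be the family of maximal pure subsets of $\Pi$. Each $I\in\mathcal I$ contains all safe pairs. By Lemma 2.2, every pair of $\Pi$ lies in some member of $\mathcal I$, and every pair of $\Pi\setminus I$ clashes with a pair of $I$.

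Call a stage *good* if the following hold for every vertex $v$.

**(G1)** For $I\in\mathcal I$ and $h\in H_v$, the sign $s_I(a,a')$ has the same nonzero value $\varepsilon_I(h)$ for all adjacent $a,a'$ with $h(a)<h(a')$.

**(G2)** For distinct nonadjacent $a,c\in L(v)$, there are $h\in H_v$ and $I\in\mathcal I$ with $h(a)<h(c)$, $\{a,c\}\in I$ and $s_I(a,c)=\varepsilon_I(h)$.

Pairs as in (G1) exist because $L(v)$ is connected. Thus $\varepsilon_I(h)$ is well defined, and $\varepsilon_I(-h)=-\varepsilon_I(h)$.

**Lemma 2.3.** *The first stage is good.*

**Proof:** Fix $I\in\mathcal I$ and write $s=s_I$. For lists $L,L'$ with $M[L,L']$ mixed, let $h$ be the indicator on $L$ from Definition 1.2(i), and put $Z(a)=\{z\in L':M(a,z)\ne*\}$. If $h(a)\ne0$, then $Z(a)$ is nonempty. By regularity it is also a proper subset of $L'$, so some edge of the adjacency graph on $L'$ leaves it. We prove two claims.

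**Claim 1.** *Let $\{a,a'\}\in I$ lie in $L$, with $h(a)\notin\{0,h(a')\}$. If $z\in Z(a)$ is adjacent to $z'\in L'\setminus Z(a)$, then $s(a,a')=s(z',z)\ne0$.*

*Proof of Claim 1:* Say $M(a,z)=0$; the other case is symmetric. Row $a'$ of $M[L,L']$ has no 0. Column $z$ has no 1 by regularity, and column $z'$ has no 1 because $\{z,z'\}$ is safe. So $M(a',z)=M(a',z')=M(a,z')=*$, and Lemma 2.1(a) applies.

**Claim 2.** *If $a,e,c$ is an induced path in a list $L$, then $s(a,e)=s(e,c)$.*

*Proof of Claim 2:* The pair $\{a,c\}$ clashes with a pair $\{b,d\}$ in some list $L'$. If $\{a,c\}\notin I$, choose $\{b,d\}\in I$. For the corresponding indicator we have $h(a)h(c)=-1$, and hence $h(e)=0$.

If $\{a,c\}\in I$, Claim 1 gives $s(a,e)=s(a,c)$ and $s(c,e)=s(c,a)$. Otherwise name $b,d$ as in (2). Lemma 2.1(a) then gives $s(a,e)=s(d,b)$ and $s(c,e)=s(b,d)$. Claim 2 follows in both cases.

Now take any $L,L',h$ as above. Let $\{a,a'\},\{c',c\}\in I$ lie in $L$, with $-1=h(a)<h(a')$ and $h(c')<h(c)=1$. Pairs of both kinds exist, as $L$ is connected. The sets $Z(a)$ and $Z(c)$ are disjoint by regularity. Let $z_0,\dots,z_k$ be a shortest path from $Z(a)$ to $Z(c)$ in $L'$. It is induced, so the claims give
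$$s(a,a')=s(z_1,z_0)=s(z_k,z_{k-1})=s(c',c)\ne0.$$
Thus all pairs of $I$ in $L$ on which $h$ increases have the same nonzero sign, whether they are adjacent or not. This proves (G1). It also proves (G2), since every pair of $\Pi$ belongs to some $I$. ⋄

From now on, fix one set $I_0\in\mathcal I$.

**Lemma 2.4.** *In a good stage, each list $L(v)$ has a function $\rho:L(v)\to\mathbb Z$, whose level sets are called blocks, and signs $\eta_I(v)=\pm1$ for $I\in\mathcal I$, with $\eta_{I_0}(v)=1$, satisfying the following. Put $t_I(a,c)=\eta_I(v)\,\mathrm{sgn}(\rho(c)-\rho(a))$.*

*(a) Each $h\in H_v$ is a monotone function of $\rho$, and $h(a)<h(c)$ implies $t_I(a,c)=\varepsilon_I(h)$.*

*(b) Adjacency of distinct colours depends only on their blocks. Distinct colours in equal or consecutive blocks are adjacent.*

*(c) If $a,c$ lie in different blocks, then for some $I\in\mathcal I$ we have $\{a,c\}\in I$ and $s_I(a,c)=t_I(a,c)$. If $a,c$ are also adjacent, this holds for every $I\in\mathcal I$.*

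**Proof:** Fix $I$. Along an induced path with two edges, some indicator takes the values $-1,0,1$. By (G1), the two edges have the same nonzero sign. Now let $h(a)<h(c)$, and take a shortest path from $a$ to $c$. All its edges have the same sign, and $h$ increases on one of them. Therefore
$$\varepsilon_I(h)\text{ is the same for all }h\in H_v\text{ with }h(a)<h(c). \tag{3}$$

Let $H^+=\{h\in H_v:\varepsilon_{I_0}(h)=1\}$ and $\rho=\sum_{h\in H^+}h$. By (3), one member of $H^+$ cannot increase from $a$ to $c$ while another decreases. So each member is a nondecreasing function of $\rho$, equal to $-1$ on the first block and to $1$ on the last. By (3) again, $\varepsilon_I$ is constant on $H^+$. Let $\eta_I(v)$ be this constant, or 1 if $H^+$ is empty. This proves (a).

No indicator jumps from $-1$ to $1$ between consecutive blocks, since the list is connected. This proves (b). Finally, (c) follows from (a), (G1) and (G2). ⋄

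An ordered pair $(a,c)$ in a list is *outer* if $\rho(a)\neq\rho(c)$. It *ascends* if $\rho(a)<\rho(c)$, and *descends* if $\rho(a)>\rho(c)$. A *step* is an outer pair of adjacent colours. The next lemma controls links even between two pairs that belong to no common pure set.

**Lemma 2.5.** *In a good stage, suppose that $R=R_{uv}$ links an outer pair $(a,a')$ with a pair $(b,b')$.*

*(a) If $(b,b')$ is outer, then both pairs ascend or both descend.*

*(b) If $b,b'$ are adjacent, then either $s_I(b,b')=t_I(a,a')$ for all $I\in\mathcal I$, or some $h\in H_u$ equals $-1$ on $N(b)$ and $1$ on $N(b')$.*

**Proof:** (a) We first show that $R$ links two steps. Suppose not. Then
$$(x,y),(x',y')\in R\ \Longrightarrow\ (x,y'),(x',y)\in R\quad\text{for all steps }(x,x'),(y,y'). \tag{4}$$
Call a product of two blocks a *cell*, and call it *occupied* if it meets $R$.

A path in $R$ gives a walk through occupied cells. By (4), a move that changes both blocks can be replaced by two moves that change one block each. Also by (4), consecutive moves in different coordinates can be interchanged. Performing all moves in the first coordinate first, we see that if a component of $R$ meets $B\times C$ and $B'\times C'$, then $B'\times C$ is occupied. Since some component is spanning, every cell is occupied.

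Both lists have at least two blocks. If $x\in L(u)$ has a partner in a block $C$, then (4) gives it a partner in each block adjacent to $C$. Hence it has a partner in every block. The same holds for the colours of $L(v)$. Given any $x,y$, we can therefore choose steps $(x,x')$ and $(y,y')$ with $(x,y'),(x',y)\in R$. Then (4) gives $(x,y)\in R$. So $R=L(u)\times L(v)$, which links nothing, a contradiction.

By Lemmas 2.1(b) and 2.4(c), two linked steps have equal values of $t_I$ for every $I$. Taking $I=I_0$ shows that they have the same direction. It follows that $\eta_I(u)=\eta_I(v)$ for every $I$.

Suppose next that $(a,a')$ is a step. Choose $I$ for $(b,b')$ by Lemma 2.4(c). Then
$$t_I(a,a')=s_I(a,a')=s_I(b,b')=t_I(b,b'),$$
so (a) holds in this case. In other words, the implication in (4) holds whenever $(x,x')$ is an ascending step and $(y,y')$ descends.

For the general case, suppose without loss of generality that $(a,a')$ ascends and $(b,b')$ descends. Take a path $a=a_0,\dots,a_k=a'$ of ascending steps. By the implication just proved, the least and the greatest value of $\rho$ on the partners of $a_i$ are both nondecreasing in $i$. Thus every $a_i$ has a partner below $b$ and a partner above $b'$. Applying the implication forwards along the path gives $(a',b)\in R$. Applying it backwards gives $(a,b')\in R$. This contradicts the link.

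(b) We prove two claims.

**Claim 1.** *If a pair $(y,y')$ of adjacent colours of $L(v)$ is linked with a step of $L(u)$, then every outer pair $(x,x')$ linked with $(y,y')$ has the direction of that step. Moreover, $s_I(y,y')=t_I(x,x')$ for all $I$.*

*Proof of Claim 1:* If the step is $(e,e')$, then $s_I(y,y')=t_I(e,e')$ for all $I$. For the set $I$ that Lemma 2.4(c) provides for $(x,x')$, we also have $s_I(y,y')=t_I(x,x')$. So the two directions agree, and the claim follows.

**Claim 2.** *For each $y\in L(v)$, the blocks meeting $N(y)$ are consecutive.*

*Proof of Claim 2:* Otherwise there are $e_1,e_2\in N(y)$ and $e\notin N(y)$ such that $(e_1,e)$ is an ascending step and $(e_2,e)$ descends. Let $y'$ be a partner of $e$. Both pairs are linked with $(y,y')$. This contradicts Claim 1 if $y,y'$ are adjacent, and contradicts (a) if they are not.

We now distinguish two cases.

**Case 1:** No colour of $N(b)$ is equal or adjacent to a colour of $N(b')$. By Claim 2, these sets occupy disjoint intervals of blocks. Some indicator has opposite nonzero values on the two nearest blocks of these intervals. By monotonicity, it or its negative is as required.

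**Case 2:** Otherwise, $U=N(b)\cup N(b')$ is connected, by Claim 2. It meets at least two blocks, so by Lemma 2.4(b) it is connected using steps only. The link shows that $N(b)\ne N(b')$; by symmetry, say $N(b)\not\subseteq N(b')$. Then some step goes from $N(b)\setminus N(b')$ to $N(b')$. This step is linked with $(b,b')$, and Claim 1 applies. ⋄

**Lemma 2.6.** *Every stage is good.*

**Proof:** By Lemma 2.3, it suffices to consider the addition to $H_v$ of all transports from $H_u$ in a good stage. Property (G1) persists for the old indicators, and (G2) persists for the pairs that were already nonadjacent. Let $h'$ be the transport of $h$.

Let $b,b'$ be adjacent in the new stage, with $h'(b)<h'(b')$. Then $h'(b)=-1$ or $h'(b')=1$. In the first case, choose $a\in N(b)$ and $a'\in N(b')$ with $h(a')>-1$, and note that $a'\notin N(b)$. In the second case, choose $a'\in N(b')$ and $a\in N(b)$ with $h(a)<1$, and note that $a\notin N(b')$. Either way, $h(a)<h(a')$ and $(a,a')$ is linked with $(b,b')$.

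Apply Lemma 2.5(b) in the old stage. Its second alternative would give a transport making $b,b'$ nonadjacent. Hence $s_I(b,b')=t_I(a,a')=\varepsilon_I(h)$ for all $I$. This proves (G1), with $\varepsilon_I(h')=\varepsilon_I(h)$.

Now let $b,b'$ be adjacent in the old stage, with $h'(b)=-1$ and $h'(b')=1$. Choose $a\in N(b)$ and $a'\in N(b')$. Then $h(a)=-1$, $h(a')=1$, and $(a,a')$ is linked with $(b,b')$. Choose $I$ for $(a,a')$ by Lemma 2.4(c). The pair $\{b,b'\}$ is safe, so it lies in $I$. Therefore $s_I(b,b')=s_I(a,a')=\varepsilon_I(h')$, which proves (G2). ⋄

We can now sign all the lists compatibly. Different vertices may receive different signs, just as the parts of a target receive separate orders in a $k$-Min-Max ordering [9].

**Theorem 2.7.** *Connected instances can be solved in polynomial time.*

**Proof:** We use the blocks of the closure, and write $(s,\mu)$ for the signing of $\Gamma_{I_0}$. For distinct $a,c\in L(v)$, put $\sigma_v(a,c)=t_{I_0}(a,c)$ if the pair is outer, and $\sigma_v(a,c)=s(a,c)$ otherwise. Note that $\sigma_v=s$ on adjacent colours.

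Pairs linked by $R_{uv}$ have equal values of $\sigma$. If both pairs are adjacent, this is Lemma 2.1(b). If both are outer, it is Lemma 2.5(a). Otherwise one is outer and the other is adjacent, and it follows from Lemma 2.5(b), whose second alternative cannot occur in the closure.

Put $g_v(a,c)=c$ if $a\ne c$ and $\sigma_v(a,c)=0$, and $g_v(a,c)=a$ otherwise. Then $g_v(a,c)$ lies in the block of $a$. The operations $g_u,g_v$ preserve $R_{uv}$. Indeed, if they produce a new tuple from $(a,b),(a',b')$, then $a\neq a'$, $b\neq b'$ and exactly one of the two signs is 0. The pairs are then not linked, so the new tuple is in $R_{uv}$. Define
$$\nu_v(a,a',a'')=\mu\bigl(a,\,g_v(a,a'),\,g_v(a,a'')\bigr).$$
This operation returns one of its arguments, and satisfies (1) whenever $\sigma_v(a,a')=0$.

The operations $\nu_u,\nu_v$ also preserve $R_{uv}$. They apply $\mu$ to three tuples of $R_{uv}$ lying in a single cell $B\times C$. If both blocks have at least two colours, they are $I_0$-cliques and Lemma 2.1(b) applies. If one block is a singleton, the result is one of the three tuples.

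It remains to fix a language independent of the instance. Consider all triples $(X,\sigma,\nu)$, where $X\subseteq D$, $\sigma$ is an antisymmetric sign function on $X$, and $\nu$ is a ternary operation on $X$ that returns one of its arguments and satisfies (1) where $\sigma=0$. Let $A$ be the disjoint union of one copy of $X$ for each triple. Let $\Gamma$ consist of all relations between two copies, possibly the same, that are preserved by their operations and link only pairs of equal sign.

Extend the signs antisymmetrically to $A$, and extend the operations by the first projection. This gives a signing of $\Gamma$, and $\Gamma$ depends only on $m$. Placing each $v$ in the copy $(L(v),\sigma_v,\nu_v)$ turns our instance into an instance of MinHOM($\Gamma$). Theorem 1.1 completes the proof. ⋄

## 3 Polynomial Cases

We begin with the method of representatives from [5].

**Lemma 3.1.** *Every instance reduces to at most $(n+1)^m$ regular instances.*

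**Proof:** Guess the set $D'$ of colours used and a vertex $v_b$ of each colour $b\in D'$. Discard guesses that violate the lists or $M$. Delete the guessed vertices and record their cost. In each remaining list, keep only the colours of $D'$ compatible with all the guesses. For $a\in L(u)$ and $b\in D'$, the entry $M(a,b)$ is now either $*$ or determined by whether $uv_b$ is an edge. ⋄

A *split* of a regular instance consists of a set $W$ of at most $m^2+2$ vertices and disjoint nonempty sets $T_1,\dots,T_\ell$, $\ell\ge0$, of colourings of $W$ from the lists, with the following properties.

**(S1)** The restriction of every solution to $W$ lies in $T=T_1\cup\dots\cup T_\ell$.

**(S2)** If $p,q$ lie in different sets $T_j$, then $\{p(z),q(z)\}$ is an unsafe pair for some $z\in W$.

**(S3)** For each $j$, some $z\in W$ has a colour in its list that no member of $T_j$ assigns to it.

**Lemma 3.2.** *Given a regular instance, we can solve it or find a split in polynomial time.*

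**Proof:** Instances with an empty list or with $n\le1$ are trivial. If $b\in L(v)$ has no partner in some $R_{uv}$, then either $L(v)=\{b\}$ and there is no solution, or $W=\{v\}$ and $T_1=L(v)\setminus\{b\}$ form a split. So assume that the instance is reduced, and compute the closure. If the instance is connected, use Theorem 2.7. Otherwise choose $u,v$ such that $R_{uv}$ has no spanning component.

Every indicator $h$ at a vertex $x$ was obtained by zero or more transports from a basic indicator $h_0$ at some vertex $z$, its *origin*. By induction on the transports, every solution $f$ satisfies
$$h(f(x))\ne0\ \Longrightarrow\ h_0(f(z))=h(f(x)). \tag{5}$$
For each nonadjacent pair in $L(u)$ and each one in $L(v)$, choose an indicator with opposite nonzero values on it. Let $W$ consist of $u$, $v$ and the origins of these indicators. Let $T$ consist of the colourings of $W$ from the lists that satisfy $R_{uv}$ and satisfy (5) for the chosen indicators. Partition $T$ according to the component of $R_{uv}$ containing $(p(u),p(v))$.

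Properties (S1) and (S3) are immediate. Colourings $p,q$ in different classes give distinct nonadjacent colours to $u$ or to $v$. By (5), $h_0(p(z))h_0(q(z))=-1$ for the corresponding origin $z$. This proves (S2). ⋄

A split may remove only one colour from one list, so repeated splitting could take exponential time. The next proof avoids this by recording what each branch implies about the other vertices.

**Theorem 3.3.** *Regular instances can be solved in polynomial time.*

**Proof:** We use induction on $|\Pi|\le\binom m2$. The case $\Pi=\emptyset$ is trivial. Below, $\Pi$ always refers to the given instance. Note that shrinking lists preserves regularity.

Put $r=m^{m^2+2}$, so that $|T|\le r$ in every split. A *pattern* is a sequence $\pi=((b_1,d_1),\dots,(b_k,d_k))$ with $1\le k\le r$ and all $\{b_i,d_i\}\in\Pi$. A *state* consists of sublists of the given lists and, for each pattern, a set of *excluded* tuples $(y_1,\dots,y_k)$ of vertices. A solution of the state is an $M$-partition $f$ respecting its lists such that no excluded tuple has $f(y_i)=b_i$ for all $i$.

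A tuple, possibly with repeated vertices, is *open* for $\pi$ if it is not excluded and $b_i,d_i\in L(y_i)$ for all $i$. Let $n_\pi$ be the number of open tuples, and put
$$\Phi=\prod_\pi n_\pi .$$
The number of patterns is bounded in terms of $m$, so $\Phi\le n^{O(1)}$.

We build a tree of states whose root has the given lists and no exclusions. Every solution of an internal state will be a solution of one of its children. At each leaf with a solution, we shall find a solution of the given instance that costs no more than any solution of the leaf. The cheapest of these is then optimal.

**Case 1:** $\Phi=0$. Choose $\pi$ with $n_\pi=0$. For every solution $f$ of the state, there is an $i$ such that no vertex whose list contains $b_i,d_i$ receives $b_i$. Otherwise such vertices would form an open tuple.

For each $i$, delete $b_i$ from every list containing both $b_i$ and $d_i$, and discard the exclusions. No list of the resulting instance contains $\{b_i,d_i\}$, so we can solve it by induction. The state is a leaf.

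**Case 2:** $\Phi>0$. Apply Lemma 3.2 to the current lists, ignoring the exclusions. If this solves the instance, the state is a leaf. Otherwise we have a split, and we define two kinds of candidate children.

For $p\in T$, obtain $S^p$ by fixing $p$ on $W$ and deleting from all other lists the colours incompatible with $p$.

Next, let $p\in T\setminus T_j$ and write $T_j=\{q_1,\dots,q_k\}$. By (S2) and (2), there are $z_i\in W$ and $\{b_i,d_i\}\in\Pi$ with
$$\{M(q_i(z_i),b_i),\ M(p(z_i),d_i)\}=\{0,1\}\qquad(1\le i\le k). \tag{6}$$
These form a pattern $\pi(j,p)$. Let $X(j,p)$ be the set of tuples open for it in $S^p$.

We claim that a solution $f$ with $f|_W\in T_j$ respects the exclusion of any $(y_1,\dots,y_k)\in X(j,p)$. Say $f|_W=q_i$. In $S^p$ the list of $y_i$ contains $b_i$ and $d_i$. So $y_i\notin W$, and $d_i$ at $y_i$ is compatible with $p(z_i)$ at $z_i$. By (6), $b_i$ at $y_i$ is incompatible with $q_i(z_i)$ at $z_i$. Hence $f(y_i)\ne b_i$, as claimed.

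Obtain $S_j$ by restricting the list of each $z\in W$ to $\{q(z):q\in T_j\}$ and excluding $X(j,p)$ for $\pi(j,p)$, for every $p\in T\setminus T_j$. Put
$$\alpha_j=\max_{p\in T\setminus T_j}\frac{|X(j,p)|}{n_{\pi(j,p)}},$$
where the maximum of the empty set is 0. No factor of $\Phi$ increases when lists shrink or exclusions are added. Therefore
$$\Phi(S_j)\le(1-\alpha_j)\Phi,\qquad \Phi(S^p)\le\alpha_j\Phi\quad(p\in T\setminus T_j).$$
Fix an integer $K$ with $2^{K-1}\ge r$.

**Case 2.1:** $\alpha_j\le1/2$ for some $j$. The children are $S_j$ and the states $S^p$ with $p\in T\setminus T_j$. The $K$th powers of their values of $\Phi$ sum to at most
$$\bigl((1-\alpha_j)^K+r\alpha_j^K\bigr)\Phi^K\le\bigl((1-\alpha_j)+\alpha_j\bigr)\Phi^K=\Phi^K .$$

**Case 2.2:** $\alpha_j>1/2$ for all $j$. The children are $S_1,\dots,S_\ell$. The corresponding sum is at most $r2^{-K}\Phi^K\le\Phi^K$.

In both subcases, (S1) and the claim show that the children retain every solution of the state. The two inequalities show that each level of the tree has at most $\Phi(\mathrm{root})^K=n^{O(1)}$ states with $\Phi>0$. Each such state has at most $r$ children. By (S3), the total size of the lists decreases from parent to child, so the depth is at most $mn$.

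Thus the tree has polynomial size, and we make polynomially many calls to the algorithm for smaller $|\Pi|$. The depth of the induction is bounded in terms of $m$, so the total time is polynomial. ⋄

Lemma 3.1 and Theorem 3.3 give the following.

**Corollary 3.4.** *If $\Gamma_I$ has a signing for every pure set $I$, then MinPART($M$) is polynomial-time solvable.*

## 4 NP-hardness Cases

The next reduction is the one used for decision in [4] and for counting in [7]. We include it to check that it respects costs.

**Lemma 4.1.** *For every pure set $I$, MinHOM($\Gamma_I$) reduces to MinPART($M$) in polynomial time.*

**Proof:** Give each unconstrained variable its cheapest colour and delete it. For every other variable $x$, let $L(x)$ be the intersection of the $I$-cliques to which its constraints restrict it. Each constraint on $x,y$ now says only that $M(f(x),f(y))=*$. Absorb the constraints with $x=y$ into the lists.

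While some list is a singleton, assign its variable, absorb the constraints on that variable into the other lists, and delete it. If a list becomes empty, there is no solution. Otherwise all remaining lists are $I$-cliques, so no $M[L(x),L(y)]$ is mixed.

Define a graph $G$ on the remaining variables. If $M[L(x),L(y)]$ has no 1, join $x,y$ exactly when they share a constraint. If it has a 1, join them exactly when they share none. The $M$-partitions of $G$ respecting the lists are precisely the satisfying assignments, with the same costs.

Finally, enforce the lists by charging each unlisted colour more than the sum of all other costs. ⋄

Together with Theorem 1.1, this gives the following.

**Corollary 4.2.** *If $\Gamma_I$ has no signing for some pure set $I$, then MinPART($M$) is NP-hard.*

For example, the matrix of skew partitions has colours $a,b,c,d$, with $M(a,b)=0$, $M(c,d)=1$ and all entries not determined by these equal to $*$. The set $I=\{\{a,b\},\{a,c\},\{a,d\}\}$ is pure. By the argument of Lemma 2.1(a), a signing would satisfy
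$$0\neq s(c,a)=s(b,a)=s(d,a)\quad\text{and}\quad s(c,a)=s(a,d),$$
which is impossible. So the minimum cost problem is NP-hard, although the list problem is polynomial-time solvable [6].

## 5 Dichotomy for Partitions with Nonempty Parts

In many applications every colour must be used. Let MinPART$^+(M)$ be the problem with this additional requirement. Call $X\subseteq D$ *uniform* if no column $M[X,b]$, $b\in D$, is mixed. Define $\Gamma_I^+$ as we defined $\Gamma_I$, but using only uniform $I$-cliques.

**Theorem 5.1.** *MinPART$^+(M)$ is polynomial-time solvable if $\Gamma_I^+$ has a signing for every pure set $I$. Otherwise it is NP-hard.*

**Proof:** Apply Lemma 3.1 with $D'=D$ only. The guessed vertices use all colours, and the remaining lists are uniform. Sections 2 and 3 apply signings only to pairs and cliques contained in lists. Hence signings of the languages $\Gamma_I^+$ suffice for the algorithm.

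Conversely, the construction of Lemma 4.1, applied to $\Gamma_I^+$, produces uniform lists. Before replacing the lists by costs, add for each $b\in D$ a vertex $v_b$ with list $\{b\}$ and cost 0. Join $v_b$ to $v_d$ exactly when $M(b,d)=1$. Join $v_b$ to an old vertex $x$ exactly when $M[L(x),b]$ contains a 1. The new vertices use every colour and impose no restriction on the old ones. Theorem 1.1 now gives NP-hardness. ⋄

For the matrix of skew partitions every set is uniform. Thus finding a cheapest skew partition with four nonempty parts is also NP-hard.

## 6 Further Research

The degree of our polynomial grows very quickly with $m$, and we have not tried to optimize it. It would be interesting to know whether the dependence can be made linear.

For matrix partitions of digraphs, Lemma 2.2 fails: a connected list may contain colours with $M(a,c)=0$ and $M(c,a)=1$. Such a pair belongs to no pure set, so (G2) is unavailable. We do not know whether the analogue of Theorem 1.3 holds there.

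Corollary 3.4 gives a polynomial algorithm for the list $M$-partition problem for every matrix satisfying condition (iii). However, list problems also have tractable cases that resemble 2-SAT or Horn-SAT and have no signing. The proof of Theorem 3.3 uses signings only through Lemma 3.2. It would therefore yield a dichotomy for list partitions if an analogue of that lemma could be proved for those cases.
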